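\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\cO}{\mathcal O}
\newcommand{\ann}{\mathfrak a}
\newcommand{\gen}{\mathfrak g}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\case}[1]{\smallskip\noindent\underline{Case #1}:}

\begin{document}

\title[Profinite rigidity of crystallographic groups with reflections]{Profinite rigidity of crystallographic groups with real or complex reflections}
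\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the first-order and profinite rigidity of affine Coxeter groups extends to other crystallographic groups with reflections. For an arbitrary root system, all crystallographic groups having its Weyl group as point group are rigid if and only if no two components $A_{m-1}$, $A_{n-1}$ have $\gcd(m,n)\notin\{1,2,3,4,6\}$. When rigidity fails we describe the finitely generated models. We then prove that every crystallographic group whose point group is an irreducible complex reflection group is rigid, and deduce the same for every discrete group generated by complex affine reflections.
\end{abstract}

\maketitle

\section{Introduction}

One can try to recover a finitely generated (f.g.) group $\Gamma$ from its first-order theory or from its finite quotients. If every f.g. group elementarily equivalent to $\Gamma$ is isomorphic to it, then $\Gamma$ is \emph{first-order rigid}. If $\Gamma$ is residually finite and every f.g. residually finite group with the same profinite completion is isomorphic to it, then $\Gamma$ is \emph{profinitely rigid}. For abelian-by-finite groups the two problems coincide, by a theorem of Oger \cite{Oger}, so we just say \emph{rigid}. A \emph{model} of $\Gamma$ will always mean a f.g. group elementarily equivalent to $\Gamma$. We write $\gen(\Gamma)$ for the number of models up to isomorphism, which is also the size of the profinite genus of $\Gamma$.

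Paolini and Sklinos \cite{PS} proved that irreducible affine Coxeter groups are rigid. Corson, Hughes, M\"oller and Varghese \cite{CHMV} independently proved profinite rigidity, also for direct products. The strongest extension known to us is due to Carolillo and Paolini \cite{CP}. It covers direct products of split absolutely irreducible crystallographic groups, and direct products of crystallographic groups whose point group is the Weyl group of an irreducible root system. All crystallographic groups of dimension at most four are rigid \cite{PPW}, but not all crystallographic groups are \cite{FNP}.

For a reducible root system, the lattice and the extension class can tie the components together, so the group need not be a direct product. Our main theorem says when rigidity survives this. Call a positive integer \emph{small} if it belongs to $\{1,2,3,4,6\}$.

\begin{theorem}\label{main}
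Let $P\leq\GL(V)$ be a finite group generated by reflections of a rational vector space $V$, and let $r=\dim V^P$. Let $A_{m_1-1},\dots,A_{m_l-1}$ be its irreducible components of type $A$, listed with repetition.
\begin{enumerate}[(1)]
\item If $r=0$, all crystallographic groups with point group $P$ are rigid if and only if $\gcd(m_i,m_j)$ is small for all $i\neq j$.
\item If $r=1$, they are all rigid if and only if every $m_i$ is small.
\item Let $r\geq2$. If some $\gcd(m_i,m_j)$ with $i\ne j$ is not small, they are not all rigid. Otherwise each of them has at most two models, and for some $P$ two models do occur.
\end{enumerate}
\end{theorem}

Nothing is assumed about the lattice, and the extension need not split. In part (3) we do not list the point groups for which two models occur. The next theorem, however, describes the models of each individual group.

\begin{theorem}\label{models}
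Let $\Gamma$ be a crystallographic group whose point group is generated by reflections. The models of $\Gamma$ correspond bijectively to the orbits of a group of symmetries of the Coxeter diagram on a finite abelian group $\Cl(\Gamma)$, as described in Theorem~\ref{class}. For $m\geq3$, the wreath product $\Z\wr S_m$ has exactly $\varphi(m)/2$ models.
\end{theorem}

Thus the extended affine Weyl group $\Z\wr S_m$ of $\GL_m$ is rigid exactly when $m$ is small. In particular the result of \cite{PPW} fails in dimension five.

The point group need not be generated by its reflections.

\begin{theorem}\label{some}
Let $\Gamma$ be a crystallographic group with point group $P$, and let $R\leq P$ be generated by the reflections in $P$. Suppose that $R$ fixes no non-zero vector. Then $\gen(\Gamma)\leq\prod\varphi(m)/2$, with one factor for each $P$-orbit of components of $R$ of type $A_{m-1}$, $m\geq3$. In particular $\Gamma$ is rigid if all these $m$ are small. For each $m\geq 3$ there is an absolutely irreducible example, with one orbit of components of type $A_{m-1}$, which attains the bound.
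\end{theorem}

The hypothesis holds whenever $P$ is irreducible and contains a reflection. The examples show that the word ``split'' cannot be removed from the first result of \cite{CP} quoted above.

For irreducible complex reflection groups there are no exceptions.

\begin{theorem}\label{complex}
The following groups are first-order rigid and profinitely rigid:
\begin{enumerate}[(1)]
\item every crystallographic group in $\C^n$ whose point group is an irreducible complex reflection group;
\item every discrete group of isometries of $\C^n$ generated by complex affine reflections.
\end{enumerate}
\end{theorem}

By complexification, part (2) contains all virtually abelian Coxeter groups of finite rank, and so the theorem of \cite{PS}. It also covers all the groups classified by Popov \cite{Popov}, including the non-split ones.

A few words on sources. The use of Oger's theorem in this context comes from \cite{PS}. The description of a genus by double cosets is standard; compare \cite{FNP,HP,GZ,PPW}. Extensions of lattices by Weyl groups were studied in \cite{Maxwell,HMS}, and it is known that their classes have order at most two. Gluing two factors along a cyclic group by different units is familiar from compact Lie groups \cite{Baum}. The sublattices spanned by root vectors in Section~\ref{sec-complex} are those of \cite{Popov}. Our main new tool is Lemma~\ref{key}, which bounds the denominators in a crystallographic group one component at a time.

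\section{Preliminaries}

\begin{convention}
Throughout, $V$ is a finite-dimensional $\Q$-vector space and $P\leq\GL(V)$ is finite. Lattices in $V$ have full rank. In $V\rtimes P$ we call $v$ the \emph{translation part} of $(v,w)$. We have
\begin{equation}\label{conj}
(v,w)(u,g)(v,w)^{-1}=\bigl(wu+(1-wgw^{-1})v,\ wgw^{-1}\bigr).
\end{equation}
Conjugating by a translation is called \emph{moving the origin}.
\end{convention}

\begin{definition}
Let $L\subset V$ be a $P$-invariant lattice and $a:P\to V/L$ a cocycle, with class $\alpha\in H^1(P,V/L)\cong H^2(P,L)$. Put
$$\Gamma(L,\alpha)=\{(v,w)\in V\rtimes P: v+L=a(w)\}.$$
These are the \emph{crystallographic groups with point group $P$}. Moving the origin changes $a$ by a coboundary.
\end{definition}

The normalizer $N$ of $P$ in $\GL(V)$ acts on the pairs $(L,\alpha)$, and its subgroup $P$ acts trivially.

\begin{fact}[Bieberbach; see {\cite[Section 2]{PPW}}]\label{bieberbach}
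Two pairs define isomorphic groups if and only if they lie in the same $N$-orbit.
\end{fact}

\begin{fact}[Oger \cite{Oger}]\label{oger}
Two f.g. abelian-by-finite groups are elementarily equivalent if and only if their profinite completions are isomorphic.
\end{fact}

\begin{lemma}\label{equiv}
Let $\Gamma$ be f.g. abelian-by-finite and $H$ be f.g. Then $H\equiv\Gamma$ if and only if $H$ is residually finite and $\widehat H\cong\widehat\Gamma$.
\end{lemma}

\begin{proof}
By Fact~\ref{oger} it suffices to see that either condition makes $H$ abelian-by-finite. Under the second, $H$ embeds in $\widehat\Gamma$. For the first, let $\Gamma$ have an abelian normal subgroup of index $m$. The center of the centralizer of the set of $m$-th powers is $\emptyset$-definable and abelian. It contains all $m$-th powers, so it has finite index in $\Gamma$. The same formula therefore defines an abelian subgroup of finite index in $H$.
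\end{proof}

Let $\A=\Zh\otimes\Q$, $E=\mathrm{End}_P(V)$ and $\widehat E=E\otimes\A$. For $g\in\widehat E^\times$, the lattice $L'=V\cap g\widehat L$ has completion $g\widehat L$. Since $V/L=(V\otimes\A)/\widehat L$, the element $g$ induces an isomorphism $V/L\to V/L'$. In this way $\widehat E^\times$ also acts on the pairs.

\begin{definition}
For $\Gamma=\Gamma(L,\alpha)$, let $K\leq\widehat E^\times$ be the stabilizer of $(L,\alpha)$, and put
$$h(\Gamma)=|E^\times\backslash\widehat E^\times/K|,\qquad \ann=\{x\in E: xL\subseteq L,\ x_*\alpha=0\}.$$
\end{definition}

If $g$ and $g^{-1}$ both lie in $1+\ann\otimes\Zh$, then $g\in K$. We use this repeatedly. Since $|P|\,\mathrm{End}_P(L)\subseteq\ann$, the compact group $K$ is open.

\begin{proposition}\label{twist}
Up to isomorphism, the models of $\Gamma(L,\alpha)$ are the groups defined by the pairs in the orbit $\widehat E^\times(L,\alpha)$. In particular $\gen(\Gamma)\leq h(\Gamma)$.
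\end{proposition}

\begin{proof}
The group $\widehat\Gamma$ is the extension of $P$ by $\widehat L$ with class $\alpha\in H^1(P,V/L)\cong H^2(P,\widehat L)$. So pairs in the same orbit give isomorphic completions, and Lemma~\ref{equiv} applies.

Conversely, let $H$ be a model, regarded as a subgroup of $\widehat H=\widehat\Gamma$. Then $L'=H\cap\widehat L$ is f.g. torsion-free abelian with completion $\widehat L$, and $H/L'=P$. The modules $L'\otimes\Q$ and $V$ have the same character, so we may realize $L'$ as a lattice in $V$. Then $H\cong\Gamma(L',\alpha')$ for some $\alpha'$. The identification of $\widehat L$ with $\widehat{L'}$ is $P$-equivariant and matches the extension classes. It is therefore an element of $\widehat E^\times$ taking $(L,\alpha)$ to $(L',\alpha')$. The inequality follows from $E^\times\leq N$.
\end{proof}

\begin{lemma}\label{det}
Suppose that $E=\prod_{i\in I}M_{r_i}(\Q)$, and let $\nu:\widehat E^\times\to(\A^\times)^I$ be given by the determinants. Then $\nu$ induces a bijection from $E^\times\backslash\widehat E^\times/K$ to the finite group
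$$\Cl(\Gamma):=(\A^\times)^I/(\Q^\times)^I\nu(K)=(\Zh^\times)^I/\{\pm1\}^I\nu(K).$$
\end{lemma}

\begin{proof}
The two quotients agree because $\A^\times=\Q^\times\Zh^\times$ and $\nu(K)$ is an open subgroup of $(\Zh^\times)^I$. Surjectivity is clear. For injectivity we may assume $\nu(g')=\nu(g)$. Since $\SL_{r_i}(\Q)$ is dense in $\SL_{r_i}(\A)$ and $gKg^{-1}$ is open, we get $g'g^{-1}\in E^\times gKg^{-1}$.
\end{proof}

\begin{lemma}\label{kill}
Let $\Gamma=\Gamma(L,\alpha)$.
\begin{enumerate}[(1)]
\item If $z\in P$ is central, then $1-z$ kills $H^1(P,V/L)$, so $1-z\in\ann$.
\item If $B\trianglelefteq P$ and $V^B=0$, then $|B|^2\alpha=0$.
\item Let $S\subseteq P$ be a set of involutions such that $t\mapsto((1-s)t)_{s\in S}$ maps $V$ onto $\bigoplus_{s\in S}(1-s)V$. After moving the origin, each $s\in S$ has a lift $(v_s,s)\in\Gamma$ with $sv_s=v_s$. Then $2v\in L$ for all $(v,w)\in\Gamma$ with $w\in\langle S\rangle$. If $S$ generates $P$, then $2\in\ann$.
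\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) holds because $P$ acts trivially on its own cohomology. For (2), both $(V/L)^B\cong H^1(B,L)$ and $H^1(B,V/L)$ are killed by $|B|$, and we apply inflation--restriction. For (3), take any lifts. Moving the origin by $t$ adds $(1-s)t$ to $v_s$, so we can cancel all the $(-1)$-eigencomponents at once. Then $2v_s$ is the square of the lift, so it lies in $L$. Finally, $\frac12L\rtimes P$ is a group.
\end{proof}

\begin{lemma}\label{products}
Let $\Delta$ be finite. Let $\Gamma_1,\dots,\Gamma_l$ be crystallographic groups with $h(\Gamma_i)=1$ whose point groups fix no non-zero vector. Then $\Delta\times\Gamma_1\times\dots\times\Gamma_l$ is rigid.
\end{lemma}

\begin{proof}
Put $\Gamma=\prod\Gamma_i$. The representations of its point group coming from distinct factors have no common constituent. So $E$ and $K$ are direct products, $h(\Gamma)=1$, and $\Gamma$ is rigid.

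Let $H\leq\widehat H=\Delta\times\widehat\Gamma$ be a model. Then $H_0=H\cap\widehat\Gamma$ has index $|\Delta|$ in $H$ and completion $\widehat\Gamma$, so $H_0\cong\Gamma$. The projection $H_1$ of $H$ to $\widehat\Gamma$ contains $H_0$ with finite index. Since $\Zh/\Z$ is torsion-free, so is $\widehat L/(H_0\cap\widehat L)$. Hence $H_1\cap\widehat L=H_0\cap\widehat L$. Both $H_0$ and $H_1$ map onto $P$, so $H_1=H_0$. Thus $H\leq\Delta\times H_0$, and equality holds by comparing indices.
\end{proof}

\section{Real reflections}

Let $\Gamma=\Gamma(L,\alpha)$, and let $R\trianglelefteq P$ be generated by the reflections in $P$. It preserves $L$, so it is a Weyl group. Write
$$R=W_1\times\dots\times W_k,\qquad V=V_0\oplus V_1\oplus\dots\oplus V_k,$$
where $V_0=V^R$ and $W_i$ acts irreducibly on $V_i$. Let $\pi_i$ be the projection to $V_i$, and let $r=\dim V_0$. For $i\geq1$ define
$$n_i=\begin{cases}m&\text{if $W_i$ has type $A_{m-1}$ with $m\geq3$},\\ 3&\text{if $W_i$ has type $E_6$},\\ 4&\text{otherwise.}\end{cases}$$

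Suppose that $-1\notin W_i$. Then $W_i$ has type $A_{m-1}$ with $m\ge3$, $D_l$ with $l$ odd, or $E_6$; see \cite{Bourbaki}. For a reflection $s\in W_i$, let $\pm\beta_s$ be the generators of $L\cap(1-s)V$. These vectors form a simply laced root system. Let $Q_i\subseteq X_i$ be its root and weight lattices. Then
$$Q_i\subseteq L,\qquad \pi_iL\subseteq X_i,\qquad X_i/Q_i\cong\Z/n_i.$$
Every root is primitive in $X_i$, because some coroot takes the value $-1$ on it. The group $P$ permutes these root systems.

\subsection{Translation parts}

\begin{lemma}\label{key}
After moving the origin, every $(v,w)\in\Gamma$ satisfies:
\begin{enumerate}[(1)]
\item $2v\in L$ if $w\in R$;
\item $n_i\pi_iv\in L$ for all $i\geq1$;
\item $\pi_iv\in X_i$ if $n_i\geq5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{kill}(3) to a set of simple reflections of $R$, obtaining lifts $(v_s,s)$ with $sv_s=v_s$. This gives (1). By (1) and \eqref{conj},
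\begin{equation}\label{half}
(1-g)v\in\tfrac12L\qquad\text{for all }(v,w)\in\Gamma,\ g\in R.
\end{equation}
The later moves of the origin will preserve (1), and hence \eqref{half}. We treat the components in three cases, each of which is invariant under $P$.

\case{1} $-1\in W_i$. Here $n_i=4$. Taking $g=1-2\pi_i$ in \eqref{half} gives $4\pi_iv\in L$.

\case{2} $-1\notin W_i$, $n_i=4$ and $2X_i\subseteq L$. Taking $g$ to be a reflection in \eqref{half} gives $\pi_iv\in\frac12X_i$. So $4\pi_iv\in L$.

\case{3} All other components. We will arrange that $\pi_iv\in X_i$, which gives (2) and (3).

For simple reflections $s,t\in W_i$, with simple roots $\beta_s,\beta_t$, put $c_{st}=\langle v_s,\beta_t^\vee\rangle$. Then $c_{st}\in\frac12\Z$ and $c_{ss}=0$. If $s\neq t$ commute, the two products of their lifts differ by
$$c_{st}\beta_t-c_{ts}\beta_s\in L.$$
Suppose that $c_{st}\notin\Z$. Roots are primitive, so $c_{ts}\notin\Z$ as well, and $y=\frac12(\beta_s+\beta_t)$ lies in $L\cap V_i\subseteq X_i$. Pairing $y$ with the simple coroots shows that $s$ and $t$ have the same neighbors in the diagram. The diagram is a tree, so they are two leaves attached to the same node. Hence the type is $A_3$ or $D_l$, and $X_i/Q_i\cong\Z/4$. The class of $y$ has order two in this group, so $2X_i\subseteq L$. That is Case~2. Therefore $c_{st}\in\Z$ whenever $s$ and $t$ commute.

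If $s$ and $t$ are adjacent, the lifts of $sts$ and $tst$ differ by
$$(v_s+sv_t+stv_s)-(v_t+tv_s+tsv_t)=v_s-c_{st}\beta_s-v_t+c_{ts}\beta_t\in L.$$
Let $t'$ be another neighbor of $s$. It commutes with $t$, and pairing with $\beta_{t'}^\vee$ gives $c_{st'}+c_{st}-c_{tt'}\in\Z$. So $c_{st'}\equiv c_{st}$ modulo $\Z$. Thus there is $\varepsilon_s\in\{0,\frac12\}$ with $c_{st}\equiv\varepsilon_s$ for all neighbors $t$ of $s$.

Move the origin by the vector of $V_i$ on which each simple coroot $\beta_s^\vee$ takes the value $\varepsilon_s$. This replaces $v_s$ by $v_s+\varepsilon_s\beta_s$. It does not affect the lifts for the other components, and it preserves (1). The new $v_s$ pairs integrally with all simple coroots of $W_i$. After doing this for every component in Case~3, we have, for each of them,
\begin{equation}\label{own}
\pi_iu\in X_i\qquad\text{for all }(u,g)\in\Gamma\text{ with }g\in W_i.
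\end{equation}

Now take any $(v,w)\in\Gamma$ and any reflection $s\in W_i$. The reflection $w^{-1}sw$ lies in a component $W_j$ of Case~3. Let $(u,w^{-1}sw)\in\Gamma$ be a lift. By \eqref{conj} and \eqref{own}, both $w\pi_ju$ and $w\pi_ju+(1-s)v$ lie in $X_i$. Hence $\langle v,\beta_s^\vee\rangle\beta_s\in X_i$, and so $\langle v,\beta_s^\vee\rangle\in\Z$. This holds for all $s$, so $\pi_iv\in X_i$.
\end{proof}

Suppose now that $P=R$ and $r\geq1$. With the origin as in Lemma~\ref{key}, let $D\subseteq\frac12L$ be the lattice generated by all translation parts, and put $Q_0=L\cap V_0$. Choose a basis $e_1,\dots,e_r$ of $\pi_0D$ and positive integers $d_1\mid\dots\mid d_r$ such that the vectors $d_je_j$ form a basis of $Q_0$. Define $n_0=d_1$.

\begin{lemma}\label{fixed}
The integer $n_0$ divides $\operatorname{lcm}(2,n_1,\dots,n_k)$. If $r\geq2$ and $\gcd(n_i,n_j)$ is small for all distinct $i,j\geq1$, then $n_0$ divides $12$.
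\end{lemma}

\begin{proof}
The first assertion follows from $\pi_0=1-\sum_{i\geq1}\pi_i$ and Lemma~\ref{key}. For the second, fix a prime $p$ and localize all lattices at $p$. There is at most one $j\geq1$ such that the $p$-part of $n_j$ does not divide $12$. If there is none, then $12\pi_0D\subseteq Q_0$.

Otherwise $n_j\geq5$, so $\pi_jD\subseteq X_j$. For $v\in D$ we have
$$12\pi_0v+12\pi_jv=12v-\sum_{i\neq0,j}12\pi_iv\in L.$$
Thus $\pi_jv\in Q_j$ implies $12\pi_0v\in Q_0$. So $(12\pi_0D+Q_0)/Q_0$ is a subquotient of $X_j/Q_j$, and it is cyclic. In both cases the $p$-part of $d_{r-1}$ divides $12$.
\end{proof}

\subsection{Rigidity}

Assume $P=R$. Let $I=\{0,1,\dots,k\}$, with $0$ omitted when $r=0$. The $V_i$ with $i\geq1$ are absolutely irreducible and pairwise non-isomorphic, so $E=M_r(\Q)\times\Q^k$. For $u\in(\Zh^\times)^I$, let $\delta(u)\in\widehat E^\times$ multiply $V_i$ by $u_i$ for $i\geq1$, multiply $e_1$ by $u_0$, and fix $e_2,\dots,e_r$. Let $N_\Gamma\leq N$ be the stabilizer of the orbit $\widehat E^\times(L,\alpha)$. Let $\Sigma$ be the group of those symmetries of the Coxeter diagram which are induced by conjugation by elements of $N_\Gamma$.

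\begin{theorem}\label{class}
Suppose that $P=R$.
\begin{enumerate}[(1)]
\item $\Cl(\Gamma)$ is a quotient of $\prod_{i\in I}(\Z/n_i)^\times/\{\pm1\}$. For each $u\in\Zh^\times$, the class of $(u^r,u,\dots,u)$ is trivial.
\item The models of $\Gamma$ are the groups defined by the pairs $\delta(u)(L,\alpha)$. The group $\Sigma$ acts on the set $\Cl(\Gamma)$, and $u,u'$ give isomorphic models exactly when their classes lie in the same $\Sigma$-orbit.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\nu(\delta(u))=u$. By Lemma~\ref{key}, $n_i\pi_i\in\ann$ for $i\geq1$. By the definition of $n_0$, the same holds for $n_0$ times the projection onto $\Q e_1$. So $\delta(u)\in K$ whenever $u_i\equiv1\pmod{n_i}$ for all $i$. Also $2\in\ann$ and $\Zh^\times\subseteq1+2\Zh$, so all scalar units lie in $K$. This proves (1).

By Lemma~\ref{det}, the $E^\times$-orbits in $\widehat E^\times(L,\alpha)$ are indexed by $\Cl(\Gamma)$ and represented by the pairs $\delta(u)(L,\alpha)$. Since $N$ normalizes $\widehat E^\times$, an element of $N$ taking one pair of this orbit to another lies in $N_\Gamma$. By Fact~\ref{bieberbach} and Proposition~\ref{twist}, the models correspond to the $N_\Gamma$-orbits on $\Cl(\Gamma)$, where $P$ and $E^\times$ act trivially. An element of $N$ permutes the Weyl chambers. After multiplication by an element of $P$, it therefore permutes the simple reflections. If it fixes each of them, it lies in $E^\times$. So $\Sigma$ acts on $\Cl(\Gamma)$ with the same orbits as $N_\Gamma$.
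\end{proof}

\begin{proposition}\label{positive}
Suppose that $P=R$ and that $\gcd(n_i,n_j)$ is small for all distinct $i,j\geq1$. If $r=0$, then $h(\Gamma)=1$. If $r=1$ and $n_1,\dots,n_k$ are small, then $h(\Gamma)=1$. If $r\geq2$, then $h(\Gamma)\leq2$.
\end{proposition}

\begin{proof}
By Theorem~\ref{class}(1), a character of $\Cl(\Gamma)$ is a tuple $(\chi_i)_{i\in I}$ of even Dirichlet characters, where the conductor of $\chi_i$ divides $n_i$ and
\begin{equation}\label{relation}
\chi_0^{\,r}\chi_1\cdots\chi_k=1.
\end{equation}
We put $\chi_0=1$ if $r=0$. An even character of small conductor is trivial. If $r=1$, it follows that $\chi_1,\dots,\chi_k$ are trivial, and then so is $\chi_0$.

Let $r\neq1$. By Lemma~\ref{fixed}, the conductor of $\chi_0$ divides $12$. Suppose that a prime power $q\nmid12$ divides the conductor of some $\chi_i$ with $i\geq1$. By \eqref{relation} it divides the conductor of another $\chi_j$ with $j\geq1$. Then $q\mid\gcd(n_i,n_j)$, a contradiction. So all the conductors divide $12$.

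There is only one non-trivial even character modulo $12$, and its conductor is $12$. At most one $i\geq1$ has $12\mid n_i$. So at most one of $\chi_1,\dots,\chi_k$ can be non-trivial, and \eqref{relation} determines it from $\chi_0$. There is one possible $\chi_0$ when $r=0$, and there are at most two when $r\geq2$.
\end{proof}

\begin{proposition}\label{orbits}
Let $P$ be arbitrary and suppose that $V_0=0$. Then $h(\Gamma)\leq\prod\varphi(n_i)/2$, with one factor for each $P$-orbit of components.
\end{proposition}

\begin{proof}
We have $\mathrm{End}_R(V)=\Q^k$. So $E$ is a product of copies of $\Q$, one for each orbit $J$, with idempotents $\pi_J=\sum_{i\in J}\pi_i$. By Lemma~\ref{key}, $n_i\pi_J\in\ann$ for $i\in J$. Hence $\Cl(\Gamma)$ is a quotient of the product of the groups $(\Z/n_i)^\times/\{\pm1\}$, one for each orbit.
\end{proof}

\subsection{Non-rigid groups}

In the first two constructions $P$ is generated by reflections. We fix a root lattice $Q_i\subset V_i$ for each component and a lattice $Q_0\subset V_0$, and put $Q=\bigoplus_{i\geq0}Q_i$. Recall that the automorphism group of the root system $A_{m-1}$, $m\geq3$, is $\{\pm1\}\times S_m$. It acts on the weight lattice modulo the root lattice by $\pm1$.

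\begin{proposition}\label{glue}
Some split crystallographic group with point group $P$ is not rigid in each of the following situations:
\begin{enumerate}[(a)]
\item $W_i$ and $W_j$ are distinct components and $d=\gcd(n_i,n_j)$ is not small;
\item $r=1$ and $d=n_j$ is not small for some $j\geq1$.
\end{enumerate}
Moreover $\gen(\Z\wr S_m)=\varphi(m)/2$ for $m\geq3$.
\end{proposition}

\begin{proof}
The components in question have type $A$. Let $x_j$ be $n_j/d$ times the first fundamental weight of $W_j$, so that $x_j$ has order $d$ modulo $Q_j$. In (a) define $x_i$ likewise. In (b) put $i=0$ and let $dx_0$ generate $Q_0$. For $c$ prime to $d$, the lattice
$$L_c=Q+\Z(x_i+cx_j)$$
is $P$-invariant and satisfies $L_c\cap V_l=Q_l$ for all $l$. Multiplying $V_j$ by a unit of $\Zh$ congruent to $c$ takes $L_1$ to $L_c$. So all the groups $L_c\rtimes P$ are models of $L_1\rtimes P$.

Suppose that $g\in N$ takes $L_1$ to $L_c$. It permutes the $V_l$, hence also the $Q_l$, and it takes roots to roots. It maps $L_1/Q$ onto $L_c/Q$, so it preserves the set $\{V_i,V_j\}$. If it exchanges these two spaces, we are in (a) with $n_i=n_j=d$. Whether it exchanges them or not, $g(x_i+x_j)\equiv\pm x_i\pm x_j$ modulo $Q$. Hence $c\equiv\pm1\pmod d$. Since $\varphi(d)>2$, some $c$ gives a non-isomorphic model.

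For $S_m$ acting on $\Q^m$ we have $\Z^m=L_1$ as in (b), with $d=m$, $x_0=\frac1m(1,\dots,1)$ and $x_1=(1,0,\dots,0)-x_0$. The same argument shows that $L_c\rtimes S_m\cong L_{c'}\rtimes S_m$ forces $c'\equiv\pm c\pmod m$. This gives $\varphi(m)/2$ models. There are no others, since \eqref{relation} reads $\chi_0\chi_1=1$ and $n_1=m$.
\end{proof}

\begin{proposition}\label{two}
Let $P$ have type $A_2\times A_5\times E_6\times A_3\times D_5\times D_7$, with $r=2$. Some crystallographic group with point group $P$ has exactly two models.
\end{proposition}

\begin{proof}
Take $Q_0=\Z^2$, and put $f_1=f_4=(1,0)$, $f_2=f_5=(0,1)$ and $f_3=f_6=(1,1)$. Let $b_i=3$ for $i\leq3$ and $b_i=4$ for $i\geq4$. Choose a weight $x_i\in V_i$ of order $b_i$ modulo $Q_i$, and put
$$y_i=x_i+f_i/b_i,\qquad L=Q+\sum_{i=1}^6\Z y_i.$$
Then $L\cap V_i=Q_i$ for all $i\geq0$. The elements of $L/Q$ supported on $V_0\oplus V_i$ are the multiples of $y_i$.

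Let $\delta\in\widehat E^\times$ act on $V_0$ as $\diag(u,1)$ and trivially elsewhere, where $u\in\Zh^\times$ and $u\equiv5\pmod{12}$. Suppose that $g\in N$ satisfies $g\widehat L=\delta\widehat L$. The components are pairwise non-isomorphic, so $g$ preserves each $V_i$. It also preserves $Q_0$. Hence $g^{-1}\delta$ has determinant $\pm u$ on $V_0$.

On the other hand, $g^{-1}\delta$ preserves $\widehat L$ and $\widehat Q$, and it maps each $y_i$ to a multiple of $y_i$ modulo $\widehat Q$. So $(1,0)$, $(0,1)$ and $(1,1)$ are eigenvectors modulo $3$ and modulo $4$. Thus $g^{-1}\delta$ is scalar on $Q_0/12Q_0$, and its determinant is $1$ modulo $12$. This is a contradiction, so $L\rtimes P$ has at least two models. By Proposition~\ref{positive} it has exactly two.
\end{proof}

\begin{proposition}\label{irreducible}
For each $m\geq3$ there is a crystallographic group $\Gamma$ with absolutely irreducible point group such that $R$ has type $A_{m-1}^{\,\ell}$ for some $\ell$, $V_0=0$, and $\gen(\Gamma)=\varphi(m)/2$.
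\end{proposition}

\begin{proof}
Choose a prime $\ell\equiv1\pmod m$, and let $T=\Z/\ell\rtimes\Z/m\leq\mathrm{AGL}_1(\ell)\leq S_\ell$. Let $P=S_m^{\,\ell}\rtimes T$ act on the root lattice $L$ of $A_{m-1}^{\,\ell}$, with $T$ permuting the factors. Then $R=S_m^{\,\ell}$ and $E=\Q$. Let $\chi:P\to\Z/m$ be the natural map, and let $x$ be the vector whose $\ell$ components all equal the first fundamental weight. Then $x+L$ is fixed by $P$.

For $c\in(\Z/m)^\times$, let $\alpha_c$ be the class of the cocycle $w\mapsto c\chi(w)x$. These classes are distinct. Indeed, the stabilizer in $T$ of the first factor acts trivially on that factor and is mapped onto $\Z/m$ by $\chi$. Restricting to it and projecting to the first factor therefore recovers $c$. Scalar units permute the $\alpha_c$ transitively, so the groups $\Gamma(L,\alpha_c)$ are all models of $\Gamma=\Gamma(L,\alpha_1)$.

An element $g\in N$ preserving $L$ is an automorphism of the root system. Modulo $R$ it has the form $\varepsilon\sigma$ with $\varepsilon\in\{\pm1\}^\ell$ and $\sigma\in S_\ell$, and it normalizes $T$. Then $\sigma$ normalizes $T$, and hence $\Z/\ell$. So $\sigma\in\mathrm{AGL}_1(\ell)$, and $\sigma$ preserves $\chi$. It follows that $\varepsilon$ normalizes $T$. As $[\varepsilon,T]\subseteq T\cap\{\pm1\}^\ell=1$ and $T$ is transitive, $\varepsilon=\pm1$. Thus $g$ takes $\alpha_c$ to $\alpha_{\pm c}$, and $\Gamma$ has at least $\varphi(m)/2$ models. Proposition~\ref{orbits} gives equality.
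\end{proof}

\begin{proof}[Proof of Theorems~\ref{main}, \ref{models} and \ref{some}]
An integer $n_i$ is $3$ or $4$ unless $W_i$ has type $A_{n_i-1}$. So the conditions on the $m_i$ in Theorem~\ref{main} are equivalent to the same conditions on $n_1,\dots,n_k$. That theorem now follows from Propositions~\ref{positive}, \ref{glue} and \ref{two}. Theorem~\ref{models} follows from Theorem~\ref{class} and Proposition~\ref{glue}. Theorem~\ref{some} follows from Propositions~\ref{orbits} and \ref{irreducible}.
\end{proof}

\section{Complex reflections}\label{sec-complex}

Let $P\leq\GL_n(\C)$ be a finite irreducible complex reflection group with character $\chi$. Let $L\subset\C^n$ be a discrete $P$-invariant subgroup of rank $2n$, and put $V=\Q L$ and $\Gamma=\Gamma(L,\alpha)$. The character $\chi+\bar\chi$ of $V$ is rational. So either $\chi$ is rational and $P$ is a Weyl group, or $F=\Q(\chi)$ is imaginary quadratic.

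If $P$ is generated by $n$ reflections of order two, then Lemma~\ref{kill}(3) applies, because the map there is injective and the dimensions agree. In that case $2\in\ann$.

For a reflection $s$ put $L_s=L\cap(1-s)V$. Since $P$ is generated by reflections, $\sum_sL_s$ contains $(1-w)L$ for every $w\in P$. In particular it contains $2L$ if $-1\in P$.

\begin{proposition}\label{weyl2}
If $P$ is a Weyl group, then $h(\Gamma)=1$.
\end{proposition}

\begin{proof}
Here $V=U\otimes\Q^2$, where $U$ is the rational span of a root system, and $E=M_2(\Q)$. For a root $\beta$ with reflection $s$, write $L_s=\beta\otimes\Lambda_\beta$. The lattice $\Lambda_\beta\subset\Q^2$ depends only on the orbit of $\beta$, and there are at most two orbits. We choose a basis of $\Q^2$ so that $x=\diag(1,0)$ satisfies $2xL\subseteq L$.

If $-1\in P$, take a basis adapted to both lattices $\Lambda_\beta$. Then $x$ preserves $\sum_sL_s$, which contains $2L$.

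If $-1\notin P$, there is only one lattice $\Lambda$. We have $Q\otimes\Lambda\subseteq L\subseteq X\otimes\Lambda$, where $Q$ and $X$ are the root and weight lattices and $X/Q$ is cyclic, say of order $m$. So $L/(Q\otimes\Lambda)$ is a subgroup of $\Lambda/m\Lambda$. Take a basis of $\Lambda$ adapted to its preimage. Then $xL\subseteq L$.

Since $2\in\ann$, we get $4x\in\ann$ in both cases. Thus $\diag(u,1)\in K$ for all units $u\equiv1\pmod4$, and $\Cl(\Gamma)$ is trivial.
\end{proof}

Now let $F$ be imaginary quadratic, with ring of integers $\cO$. Then $V\cong F^n$ and $E=F$. We use the Shephard--Todd classification, in its usual notation, and write $\omega$ for a primitive cube root of unity.

\begin{fact}[see \cite{LT}]\label{ST}
If $F$ is imaginary quadratic and the center of $P$ has order at most two, then $P$ is one of:
\begin{enumerate}[(a)]
\item $G(m,m,n)$ with $m\in\{3,4,6\}$ and $n\geq3$, which is generated by $n$ reflections of order two and has one conjugacy class of reflections;
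\item $G(6,3,n)$ with $n\geq2$, or $G(4,2,n)=\{\pm1\}\times G(4,4,n)$ with $n\geq3$ odd;
\item $G_4\cong\SL_2(\mathbb F_3)$, with $F=\Q(\omega)$ and reflections of order three;
\item $G_{12}\cong\GL_2(\mathbb F_3)$, with $n=2$ and $F=\Q(\sqrt{-2})$;
\item $G_{24}\cong\{\pm1\}\times\GL_3(\mathbb F_2)$, with $n=3$ and $F=\Q(\sqrt{-7})$;
\item $G_{33}\cong\{\pm1\}\times\mathrm{PSp}_4(\mathbb F_3)$, with $F=\Q(\omega)$, which has one conjugacy class of reflections and a parabolic subgroup $G(3,3,4)$.
\end{enumerate}
The groups in (c)--(f) contain $-1$.
\end{fact}

\begin{lemma}\label{psi}
Suppose that $2v\in L$ for all $(v,w)\in\Gamma$. Let $L'\subseteq L$ be an $\cO$-module containing $2L$ and $(1-w)L$ for all $w\in P$. Then $\psi(w)=2v+L'$ defines a homomorphism $\psi:P\to L/L'$. If $\psi=0$, then $2\cO\subseteq\ann$.
\end{lemma}

\begin{proof}
The map is well defined because $2L\subseteq L'$. It is a homomorphism because $P$ acts trivially on $L/L'$. If $\psi=0$, then $2xv\in L'\subseteq L$ for every $x\in\cO$ and every translation part $v$, including those in $L$.
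\end{proof}

If $-1\in P$, we place the origin at the fixed point of a lift of $-1$. By \eqref{conj}, all translation parts then lie in $\frac12L$, and $\psi(-1)=0$.

\begin{proposition}\label{quadratic}
If $F$ is imaginary quadratic, then $h(\Gamma)=1$.
\end{proposition}

\begin{proof}
We will show that $f\cO\subseteq\ann$ for a pair $(\cO,f)$ in the list
$$(\Z[\omega],2),\quad(\Z[\omega],3),\quad(\Z[i],2),\quad\bigl(\Z[\tfrac{1+\sqrt{-7}}2],2\bigr),\quad(\Z[\sqrt{-2}],\sqrt{-2}).$$
For each of these, $\cO$ is a principal ideal domain and $\cO^\times\to(\cO/f)^\times$ is onto. The units of $\widehat\cO$ congruent to $1$ modulo $f$ lie in $K$. So $\widehat E^\times=F^\times\widehat\cO^\times=F^\times K$, as required.

\case{1} $P$ contains a scalar $\zeta$ of order at least three. Then $\zeta$ has order $3$, $4$ or $6$, and $\cO=\Z[\zeta]$ preserves $L$. By Lemma~\ref{kill}(1), $(1-\zeta)\cO\subseteq\ann$. Finally, $1-\zeta$ divides $3$ in $\Z[\omega]$ and divides $2$ in $\Z[i]$.

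\case{2} $P$ is $G(3,3,n)$, $G(6,6,n)$ or $G(6,3,n)$. The diagonal elements of order dividing three form a normal $3$-subgroup without non-zero fixed vectors. So $\alpha$ has $3$-power order, by Lemma~\ref{kill}(2). It also has $2$-power order. For $G(3,3,n)$ this is because $2\in\ann$. For the other groups, apply Lemma~\ref{kill}(2) to the diagonal elements of order dividing two. Hence $\alpha=0$.

Write $P=G(m,p,n)$, and let $\zeta$ be a primitive $m$-th root of unity. For $n\geq3$, the elements $g=\diag(\zeta,\zeta^{-1},1,\dots,1)$ and $g'=\diag(\zeta,1,\zeta^{-1},1,\dots,1)$ of $P$ satisfy
$$g^j(1-g)(1-g')=\diag\bigl(\zeta^j(1-\zeta)^2,0,\dots,0\bigr).$$
Permuting the coordinates and adding, we see that $(1-\zeta)^2\cO$ preserves $L$. So $f=3$ works. In $G(6,3,2)$, the element $g=\diag(\omega,\omega^2)$ satisfies $(g-g^{-1})\,\diag(1,-1)=\pm\sqrt{-3}$. So $\Z[\sqrt{-3}]\supseteq2\cO$ preserves $L$, and $f=2$ works.

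\case{3} $P=G_{24}$. An element $g$ of order seven has eigenvalues $\xi,\xi^2,\xi^4$ for a primitive seventh root of unity $\xi$. So $g+g^2+g^4$ is the scalar $\frac12(-1\pm\sqrt{-7})$, and $\cO$ preserves $L$. Since $-1\in P$, $f=2$ works.

\case{4} $P=G_{12}$. An element $g$ of order eight has eigenvalues $\xi,\xi^3$ for a primitive eighth root of unity $\xi$. So $g-g^{-1}=\pm\sqrt{-2}$. Thus $\cO$ preserves $L$, and $\sqrt{-2}$ kills $(V/L)^g$. The subgroup $\langle g\rangle$ has index two in a Sylow $2$-subgroup $B$. As $-1\in P$, the group $H^1(P,V/L)$ is killed by $2$, so it embeds in $H^1(B,V/L)$. Since $1-g$ is surjective on $V/L$, we have $H^1(\langle g\rangle,V/L)=0$. Hence
$$H^1(B,V/L)=H^1\bigl(B/\langle g\rangle,(V/L)^g\bigr),$$
which is killed by $\sqrt{-2}$. So $f=\sqrt{-2}$ works.

\case{5} $P$ is $G_4$ or $G_{33}$. For every reflection $s$, some element of $P$ acts on $(1-s)V$ as $\omega$. In $G_4$ take $s$ or $s^{-1}$. In $G_{33}$ use a conjugate of $\diag(\omega,\omega,\omega,1)\in G(3,3,4)$. So $L'=\sum_sL_s$ is an $\cO$-module, and Lemma~\ref{psi} applies. The homomorphism $\psi$ kills $-1$ and takes values in a group of exponent dividing two. The abelianization of $P/\{\pm1\}$ has odd order, so $\psi=0$ and $f=2$ works.

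\case{6} $P$ is $G(4,4,n)$, or $\{\pm1\}\times G(4,4,n)$ with $n$ odd, where $n\geq3$. In both cases $2\in\ann$. Choose the origin so that all translation parts lie in $\frac12L$, at the fixed point of a lift of $-1$ in the second case. Put $\theta=1+i$, and let $e_1,\dots,e_n$ be the standard basis.

The lattice $L\cap F(e_1-e_2)$ is stable under $\diag(i,i,-1,1,\dots,1)$. After rescaling, it therefore equals $\cO(e_1-e_2)$. By conjugacy, $L\cap F(e_j-\zeta e_l)=\cO(e_j-\zeta e_l)$ whenever $j\neq l$ and $\zeta^4=1$. These vectors span
$$L'=\Bigl\{x\in\cO^n:\sum x_j\in\theta\cO\Bigr\}.$$
Applying $1-s$ for the reflections $s$ of $G(4,4,n)$ shows that $x_j-\zeta x_l\in\cO$ for all $x\in L$. Hence
$$L'\subseteq L\subseteq L^*:=\cO^n+\cO\,\theta^{-1}(1,\dots,1).$$
We have $[L^*:\cO^n]=[\cO^n:L']=2$ and $2L^*\subseteq L'$. Every coordinate of a vector in $L^*\setminus\cO^n$ lies in $\theta^{-1}\cO\setminus\cO$.

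If $L$ is $L'$, $\cO^n$ or $L^*$, it is an $\cO$-module and $f=2$ works. Otherwise $L\cap\cO^n=L'$ and $[L:L']=2$. Lemma~\ref{psi} applies to $L'$, and it suffices to show that $\psi(s)=0$ for the transposition $s$ of the second and third coordinates.

Let $(v,s)\in\Gamma$, and let $(u,g)\in\Gamma$ lift $g=\diag(-i,i,1,\dots,1)$. Conjugating $(u,g)$ by $(v,s)$ gives $(u',g')$, where $g'=\diag(-i,1,i,1,\dots,1)$ and $u'=su+(1-g')v$. Since $g$ and $g'$ commute, $L$ contains
$$c=(1-g')u-(1-g)u'=\bigl(-2iv_1,\ -(1-i)u_3,\ (1-i)u_3,\ 0,\dots,0\bigr).$$
Suppose that $2v\notin L'$. Then $2v\notin\cO^n$, so $2v_1\notin\cO$ and $c\notin\cO^n$. In particular no coordinate of $c$ vanishes, so $n=3$. Both $c$ and $2v$ lie in $L\setminus L'$, so $c-2v\in L'$. The sum of the coordinates of $c-2v$ is
$$-\theta\cdot2v_1-4v_3-2(v_2-v_3).$$
The first term is not in $\theta\cO$, and the second is. So is the third, because $(1-s)v=2v-(v+sv)\in L$ gives $v_2-v_3\in\cO$. This contradicts $c-2v\in L'$. Hence $\psi=0$ and $f=2$ works.

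\smallskip
By Fact~\ref{ST}, these cases are exhaustive.
\end{proof}

\begin{fact}[Popov {\cite[Theorem 1.4.1 and Section 3]{Popov}}]\label{popov}
A discrete group of isometries of a Hermitian affine space generated by complex reflections is the direct product of a finite group and finitely many infinite irreducible groups of the same kind. For an infinite irreducible one acting on $\C^n$, the linear part is a finite irreducible complex reflection group, and the translation subgroup has rank $n$ or $2n$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{complex}]
Part (1) follows from Propositions~\ref{twist}, \ref{weyl2} and \ref{quadratic}. For (2), consider an infinite irreducible factor $\Gamma_i$ given by Fact~\ref{popov}. If its translation subgroup has rank $2n$, then $h(\Gamma_i)=1$ by Propositions~\ref{weyl2} and \ref{quadratic}. If the rank is $n$, the translations span $\C^n$ over $\C$ by irreducibility. The point group then acts on their rational span as an irreducible Weyl group, and $h(\Gamma_i)=1$ by Proposition~\ref{positive}. Lemma~\ref{products} shows that the whole group is first-order rigid, and Lemma~\ref{equiv} shows that it is profinitely rigid.
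\end{proof}

\end{document}
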